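\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Relative anticanonical divisors]{Nef and big relative anticanonical divisors over curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

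\begin{abstract}
Over the complex numbers, the relative anticanonical divisor $-K_{X/C}$ of a smooth projective variety fibred over a curve is never nef and big. In characteristic $p>0$ this is known under conditions on the geometric generic fiber. We show that such conditions cannot be dropped: for every $p$ there is a smooth projective $X$ with $-K_{X/C}$ semi-ample and big, and there is a projective $X$ with terminal cyclic quotient singularities and $-K_{X/C}$ ample. Over rational and elliptic curves there are no such examples, whatever the singularities of the fibers.

\emph{Keywords}: relative anticanonical divisor; positive characteristic; trace map; Tango curve.\\
\emph{MSC}: 14D06; 14G17; 14J45.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$. A \emph{fibration} is a morphism $f:X\to Y$ of normal projective varieties with $f_*\OO_X=\OO_Y$. The letter $C$ always denotes a smooth projective curve, and $g$ its genus. For a fibration $f:X\to C$ we write $K_{X/C}=K_X-f^*K_C$, and we denote the geometric generic fiber by $X_{\bar\eta}$.

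A basic principle in the study of fibrations is that $K_{X/C}$ cannot be negative in all directions. Koll\'ar, Miyaoka and Mori proved that $-K_{X/C}$ is not ample if $X$ is smooth and $f$ is generically smooth (\cite{KMM}, see also \cite{Mi} and \cite[Ch. 3]{De}). Over $\mathbb{C}$, Araujo and Druel showed that $-(K_{X/C}+\Delta)$ is not nef and big if $(X,\Delta)$ is klt (\cite{AD}).

In positive characteristic, smoothness of $X$ does not imply smoothness of $X_{\bar\eta}$. The following problem therefore remains.

\begin{Question}\label{q}
Assume that $\mathrm{char}~k=p>0$. Let $f:X\to C$ be a fibration with $X$ smooth, and with no condition on the fibers. Can $-K_{X/C}$ be nef and big?
\end{Question}

The closest earlier results are the following.
\begin{itemize}
\item[(i)] The answer is no if $X_{\bar\eta}$ is strongly $F$-regular, by Ejiri (\cite{Ej}).
\item[(ii)] Some consequences of the principle need no condition on the fibers. Ejiri and Patakfalvi proved that the Albanese morphism is surjective whenever $X$ is smooth and $-K_X$ is nef (\cite{EP}).
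\item[(iii)] Raynaud's quasi-elliptic surfaces in characteristics $2$ and $3$ (\cite{Ra}, \cite{Mu}) have $-K_{X/C}$ equal to the pullback of an ample divisor on $C$. This divisor is nef but not big.
\item[(iv)] Cascini, Ejiri, Koll\'ar and Zhang used Raynaud's ruled surfaces, together with a boundary divisor, to disprove subadditivity of Kodaira dimensions (\cite{CEKZ}). These surfaces also show that the statement for klt \emph{pairs} fails over Tango curves.
\end{itemize}
To our knowledge Question \ref{q} itself has not been answered. Our main result answers it in every characteristic.

\begin{Theorem}\label{main}
Assume that $\mathrm{char}~k=p>0$.

(1) There exist a curve $C$ and a fibration $f:X\to C$ from a smooth projective variety of dimension $2p+5$ such that $-K_{X/C}$ is semi-ample and big. Moreover $-K_{X/C}-f^*B$ is semi-ample and big for a divisor $B$ of degree one on $C$.

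(2) If $p=2$ or $3$, then every curve $C$ with $g\geq 2$ admits a fibration $f:X\to C$ such that $X$ is smooth and $-K_{X/C}$ is semi-ample and big. One can take $\dim X=4$ if $p=2$, and $\dim X=3$ if $p=3$.
\end{Theorem}

If we allow the singularities of the minimal model program, then $-K_{X/C}$ can be ample.

\begin{Theorem}\label{terminal}
Assume that $\mathrm{char}~k=p>0$. There exists a fibration $f:X\to C$ such that $-K_{X/C}$ is ample and $X$ is $\QQ$-factorial, terminal and strongly $F$-regular. More precisely, $X$ is smooth outside two disjoint smooth curves, along which it has quotient singularities of type $\frac1m(1,\dots,1)$. Here $m=2$ if $p$ is odd, and $m=3$ if $p=2$.
\end{Theorem}

\begin{Remark}
We do not know whether $-K_{X/C}$ can be ample when $X$ is smooth. Neither construction decides this (see Section \ref{remarks}).
\end{Remark}

Theorem \ref{main} has the following consequence.

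\begin{Corollary}\label{cor}
Assume that $\mathrm{char}~k=p>0$. For every $d\geq1$ there is a flat separable fibration $f:X\to Y$ of smooth projective varieties such that $\dim Y=d$, the base $Y$ contains no rational curve, and $-K_{X/Y}$ is semi-ample and big.
\end{Corollary}

For pairs, we can say exactly over which curves the principle holds with no condition on the fibers.

\begin{Theorem}\label{genus}
Let $C$ be a curve over $k$ with $\mathrm{char}~k=p>0$. The following are equivalent.

(1) $g\leq 1$.

(2) For every fibration $f:X\to C$ and every strongly $F$-regular pair $(X,\Delta)$ with $K_X+\Delta$ $\QQ$-Cartier, the divisor $-(K_{X/C}+\Delta)$ is not nef and big.
\end{Theorem}

\begin{Remark}
(1) The failure is thus not confined to Tango curves. For pairs it occurs over every curve of genus at least two, including the ordinary ones. For $p\leq3$ the same holds with $X$ smooth and $\Delta=0$, by Theorem \ref{main} (2).

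(2) For $g=1$, condition (2) says that a strongly $F$-regular weak log Fano pair has no fibration onto an elliptic curve. This is close to the results of \cite{EP}, and we claim no novelty for it. Our proof treats $g=0$ and $g=1$ together.
\end{Remark}

\textbf{Strategy of the proof:} When $g\leq1$ we use the trace maps of the absolute Frobenius of $X$, which are surjective whatever the fibers are. They exhibit a direct image $f_*\OO_X(L)$ as a quotient of Frobenius pushforwards of positive line bundles on $C$. This use of trace maps and Fujita vanishing follows Patakfalvi \cite{Pa}, Ejiri \cite{Ej} and Zhang \cite{Zh}.

When $g\geq2$ we first find a smooth divisor $D$ in a projective bundle $T\to C$ such that $-(K_{T/C}+(1-\frac1r)D)$ is ample for some integer $r$. We then remove the boundary. A cyclic cover of degree $r$ is not available, because $D$ is not divisible by $r$. The idea of replacing a boundary by degenerate fibers also appears in \cite{CEKZ}, but here both nefness and bigness must be preserved. This is achieved by the next result, which holds in any characteristic.

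\begin{Proposition}\label{remove}
Let $T$ be a smooth projective variety, $D\subset T$ a smooth divisor, $\Lambda$ a Cartier divisor on $T$ and $r\geq2$ an integer. Assume that $-(\Lambda+(1-\frac1r)D)$ is ample. Then there is a fibration $h:X\to T$ from a smooth projective variety, which is a $\PP^{r-1}$-bundle over $T\setminus D$, such that $-(K_{X/T}+h^*\Lambda)$ is semi-ample and big.
\end{Proposition}

\section{Preliminaries}
From now on $\mathrm{char}~k=p>0$, and $F$ denotes the absolute Frobenius. We write $\PP(\E)=\Proj\Sym\E$. We identify line bundles with divisor classes when no confusion can arise. We will often use the following fact: if a $\QQ$-Cartier divisor is nef, and is ample over $C$, then adding the pullback of a $\QQ$-divisor of positive degree on $C$ makes it ample.

\subsection{Trace maps}\label{trace}
We refer to \cite{SS} for strongly $F$-regular pairs. This condition is preserved if $\Delta$ is decreased, or if a sufficiently small multiple of a fixed effective divisor is added to $\Delta$. If $(X,\Delta)$ is strongly $F$-regular and $(p^a-1)(K_X+\Delta)$ is Cartier, then the trace map
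\begin{equation}\label{tr}
F^a_*\OO_X((1-p^a)(K_X+\Delta))\to\OO_X
\end{equation}
is surjective. The following perturbation is standard.

\begin{Lemma}\label{perturb}
Let $f:X\to C$ be a fibration and $(X,\Delta)$ a strongly $F$-regular pair such that $-(K_{X/C}+\Delta)$ is $\QQ$-Cartier, nef and big. Then there is a strongly $F$-regular pair $(X,\Delta')$ such that $-(K_{X/C}+\Delta')$ is ample and has Cartier index prime to $p$.
\end{Lemma}
\begin{proof}
By Kodaira's lemma, after adding a small effective $\QQ$-Cartier divisor to $\Delta$, we may assume that $-(K_{X/C}+\Delta)$ is ample. Choose an effective Weil divisor $D_0$ such that $K_X+D_0$ is Cartier. For $j\gg0$ put
$$\Delta'=\frac{p^j}{p^j+1}\Delta+\frac{1}{p^j+1}D_0.$$
Then $(p^j+1)(K_X+\Delta')=p^j(K_X+\Delta)+(K_X+D_0)$ has index prime to $p$. The pair $(X,\Delta')$ is strongly $F$-regular because $\Delta'\leq\Delta+\frac1{p^j+1}D_0$. Finally, ampleness is an open condition.
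\end{proof}

\begin{Lemma}\label{filtration}
Let $M$ be a line bundle on $C$ and $q=p^e$. Then $F^{e*}F^e_*M$ has a filtration with graded pieces $M\otimes\omega_C^{i}$, $0\leq i\leq q-1$.
\end{Lemma}
\begin{proof}
The fiber product of $F^e:C\to C$ with itself is the subscheme of $C\times C$ defined by $I^q$, where $I$ is the ideal of the diagonal. By flat base change, $F^{e*}F^e_*M=\mathrm{pr}_{1*}(\mathrm{pr}_2^*M\otimes\OO/I^q)$. Filter this sheaf by the powers of $I$.
\end{proof}

\subsection{Fujita vanishing}
We use the following theorem over the base $C$ and over the base $\mathrm{Spec}~k$.

\begin{Theorem}[{\cite[Theorem 1.5]{Ke}}]\label{fujita}
Let $f:X\to Y$ be a projective morphism of Noetherian schemes, $H$ an $f$-ample line bundle and $\mathcal{F}$ a coherent sheaf on $X$. There is an integer $n_0$ such that $R^if_*(\mathcal{F}\otimes H^n\otimes N)=0$ for all $i>0$, all $n\geq n_0$ and all $f$-nef line bundles $N$.
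\end{Theorem}

\subsection{Inseparable multisections of ruled surfaces}
For a vector bundle $\V$ on $C$, the map $v\mapsto v^p$ identifies $F^*\V$ with a subbundle of $\Sym^p\V$.

\begin{Definition}\label{marking}
Let $\V$ be a vector bundle of rank two on $C$. A \emph{marking} of $\V$ is a line subbundle $M\subset F^*\V$ which is locally generated by
$$x_1^p+t\,x_0^p,$$
where $x_0,x_1$ is a local basis of $\V$ and $t$ is a regular function whose differential vanishes nowhere.
\end{Definition}

Let $\pi:\PP(\V)\to C$ be the projection and $H$ the tautological class. A marking gives a section $s$ of $pH-\pi^*M$. Its zero scheme $\Gamma$ is a smooth curve, because $x_0\neq0$ on $\Gamma$ and $dt$ does not vanish.

Marked bundles are the maximally Frobenius destabilized bundles of rank two. Their existence is known, and we recall the argument of Lange and Pauly \cite{LP}. It uses the bound of Hirschowitz \cite{Hi}: for $0<j<n$, a vector bundle $\E$ of rank $n$ on $C$ has a subbundle $\V$ of rank $j$ with
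\begin{equation}\label{hir}
j\deg\E-n\deg\V\leq j(n-j)(g-1)+n-1.
\end{equation}
This bound holds in every characteristic. Indeed, $(C,\E)$ lifts to characteristic zero, and Quot schemes are proper.

\begin{Lemma}\label{oper}
If $g\geq2$, there is a vector bundle $\V$ of rank two with $\det\V\cong\OO_C$ and with a marking $M$ of degree $g-1$.
\end{Lemma}
\begin{proof}
Take a line bundle $L$ of degree $1-g$. By Riemann--Roch, $F_*L$ has rank $p$ and degree $(p-2)(g-1)$. It contains a subbundle $\V$ of rank two with $\deg\V\geq0$. For $p=2$ we take $\V=F_*L$, and for $p>2$ we apply \eqref{hir}.

The adjoint map $F^*\V\to L$ is nonzero. Let $M$ be its kernel and $L'\subset L$ its image. Then
$$\deg M=p\deg\V-\deg L'\geq g-1\geq\deg(L'\otimes\omega_C).$$
Suppose that the canonical connection $\nabla$ of $F^*\V$ preserves $M$. By Cartier descent, $M=F^*M_0$ for a subsheaf $M_0\subset\V$. By adjunction $M_0$ maps to zero in $F_*L$, which is absurd. Hence the $\OO_C$-linear map $M\to L'\otimes\omega_C$ induced by $\nabla$ is nonzero. The displayed inequalities force it to be an isomorphism, and they give $\deg\V=0$ and $\deg M=g-1$.

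In a suitable local basis, $M$ is generated by $x_1^p+tx_0^p$ for some function $t$. Since $\nabla(x_1^p+tx_0^p)=x_0^p\otimes dt$, the isomorphism above says that $dt$ vanishes nowhere. Finally, $\mathrm{Pic}^0(C)$ is divisible, so we can twist $\V$ to make its determinant trivial.
\end{proof}

\subsection{Tango curves}
The next construction is due to Raynaud \cite{Ra} (see also \cite{Mu}). We include a proof in order to fix the divisibility that we need.

\begin{Lemma}\label{tango}
For every integer $b\geq1$ there exist a curve $C$, a divisor $R$ on $C$ with $\deg R\geq8$, and an extension
$$0\to\OO_C\xrightarrow{\,x_0\,}\V\to\OO_C(bR)\to0$$
with a marking $M\cong\OO_C(pbR)$. In Definition \ref{marking} one can take the first basis vector to be the global section $x_0$.
\end{Lemma}
\begin{proof}
Put $a=8pb$, and let $C$ be the projective closure of the plane curve
$$v^a-v=u^{a-1}.$$
The function $u$ is \'etale on the affine part. There is one point $\infty$ at infinity. Near it the equation reads $v^a-vw^{a-1}=w$, so $C$ is smooth. Hence
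$$\mathrm{div}(du)=(2g-2)\infty=a(a-3)\infty.$$
Put $R=8(a-3)\infty$ and $l=b\deg R$, so that $a(a-3)=pl$.

Let $z$ be a uniformizer at $\infty$, and expand $u=\sum u_jz^j$. Since $du$ vanishes to order exactly $pl$, we have $u_{pl+1}\neq0$, and $u_j=0$ whenever $j\leq pl$ and $p\nmid j$. So there is $c\in k[z,z^{-1}]$ such that $t=z^{-pl}(u+c^p)$ is a uniformizer at $\infty$.

Define $\V\subset k(C)e_0\oplus k(C)e_1$ by the basis $x_0=e_0$, $x_1=e_1$ on $C\setminus\{\infty\}$, and by the basis $x_0=e_0$, $x_1=z^{-l}(e_1-ce_0)$ near $\infty$. Then $\V/\OO_Cx_0\cong\OO_C(l\infty)=\OO_C(bR)$. Near $\infty$ we have
$$e_1^p+ue_0^p=z^{pl}(x_1^p+tx_0^p).$$
Therefore the line subbundle of $F^*\V$ containing $e_1^p+ue_0^p$ is a marking, and it is isomorphic to $\OO_C(pl\infty)=\OO_C(pbR)$.
\end{proof}

\begin{Remark}\label{twocurves}
In Lemma \ref{tango} the bundle $\V$ is nef, being an extension of nef line bundles. The section $E=\{x_0=0\}$ of $\PP(\V)$ is disjoint from $\Gamma$. Hence the zero scheme $E\sqcup\Gamma$ of $x_0s$ is smooth.
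\end{Remark}

\section{Proof of Theorem \ref{genus}}

\subsection{Rational and elliptic curves}
Assume that $g\leq1$ and that (2) fails for $f:X\to C$ and $\Delta$. By Lemma \ref{perturb}, we may assume that $A=-(K_{X/C}+\Delta)$ is ample and that $(p^a-1)A$ is Cartier for some $a>0$. Let $\mathcal{B}$ be the kernel of the surjection \eqref{tr}. Fix a point $c\in C$ and put $G=f^*c$.

By Theorem \ref{fujita} there is a very ample divisor $L$ on $X$ such that, for every nef Cartier divisor $N$,
\begin{equation}\label{van}
R^1f_*(\mathcal{B}\otimes\OO_X(L+N))=0\quad\text{and}\quad H^1(X,\OO_X(L-G+N))=0.
\end{equation}
Put
$$\tau=\max\{t\in\mathbb{R}\mid L-tG\text{ is nef}\}.$$
Since $L-\tau G+A$ is ample, there is a rational number $\sigma>\tau$ such that $L+A-\sigma G$ is ample. For $e\geq0$ put $q=p^{ae}$, $d_e=\lfloor(q-1)\sigma\rfloor$ and
$$L_e=(1-q)(K_X+\Delta)+qL=L+(q-1)(L+A)+(1-q)f^*K_C.$$

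\begin{Claim}\label{claim}
The bundle $f_*\OO_X(L)$ is a quotient of a direct sum of copies of $F^{ae}_*M_e$, where $M_e=\OO_C(d_ec)\otimes\omega_C^{1-q}$.
\end{Claim}
\begin{proof}[Proof of the claim]
Twisting \eqref{tr} by $L_e$ gives an exact sequence
$$0\to\mathcal{B}\otimes\OO_X(L_e)\to F^a_*\OO_X(L_{e+1})\to\OO_X(L_e)\to0.$$
By \eqref{van} and the projection formula, it remains exact after applying $f_*$. Composing the resulting surjections, we get a surjection
$$F^{ae}_*f_*\OO_X(L_e)\to f_*\OO_X(L).$$

It remains to show that $f_*\OO_X(L_e)\otimes M_e^{-1}$ is globally generated. This sheaf equals $f_*\OO_X(L+N_e)$, where $N_e=(q-1)(L+A)-d_eG$ is nef. For every $c'\in C$ the divisor $N_e+G-f^*c'$ is also nef. So \eqref{van} gives
$$H^1(C,f_*\OO_X(L+N_e)\otimes\OO_C(-c'))\subset H^1(X,\OO_X(L+N_e-f^*c'))=0.$$
This proves global generation.
\end{proof}

By Lemma \ref{filtration}, the bundle $F^{ae*}F^{ae}_*M_e$ is filtered by line bundles of degrees
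$$d_e+(q-1-i)(2-2g),\qquad 0\leq i\leq q-1.$$
As $g\leq1$, all these degrees are at least $d_e$. By Claim \ref{claim}, the bundle $F^{ae*}f_*\OO_X(L)\otimes\OO_C(-d_ec)$ is therefore nef. Since $L$ is globally generated, the pullback of this bundle to $X$ surjects onto $\OO_X(qL-d_eG)$. Hence $\tau\geq d_e/q$. Letting $e\to\infty$ gives $\tau\geq\sigma$, a contradiction. This proves that (1) implies (2).

\subsection{Curves of higher genus}\label{higher}
Assume that $g\geq2$. Take $\V$ and $M$ as in Lemma \ref{oper}, and let $\pi:P=\PP(\V)\to C$. Then
$$K_{P/C}\sim-2H\quad\text{and}\quad\Gamma\sim pH-\pi^*M.$$
The bundle $F^*\V\otimes M$ is an extension of $\OO_C$ by $M^2$, so it is nef. Its pullback to $P$ surjects onto $\OO_P(pH+\pi^*M)$. Thus $pH+\pi^*M$ is nef, and it is ample over $C$. For $\gamma\in\QQ$ we have
$$-(K_{P/C}+\gamma\Gamma)\sim_\QQ\frac{2-\gamma p}{p}\,(pH+\pi^*M)+\frac{2(\gamma p-1)}{p}\,\pi^*M.$$
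Consequently
\begin{equation}\label{window}
-(K_{P/C}+\gamma\Gamma)\ \text{ is ample if }\ \frac1p<\gamma<\frac2p.
\end{equation}
For such $\gamma$ the pair $(P,\gamma\Gamma)$ is strongly $F$-regular, since $P$ and $\Gamma$ are smooth and $\gamma<1$. So (2) fails. This completes the proof of Theorem \ref{genus}.

\section{Removing the boundary}
In this section we prove Proposition \ref{remove}. We obtain $X$ from a projective bundle over $T$ by $r$ smooth blow-ups. The bundle is chosen so that $-(K_{X/T}+h^*\Lambda)$ is a quotient of a direct sum of semi-ample line bundles.

\begin{proof}[Proof of Proposition \ref{remove}]
Put
$$N=-(\Lambda+D)\quad\text{and}\quad W=rN+D=-r\Lambda-(r-1)D.$$
By assumption $W$ is ample. Let $\delta\in H^0(T,\OO_T(D))$ be an equation of $D$. We omit pullbacks from the notation.

\medskip

\textbf{Step 1:} A projective bundle over $T$.

Let $Q=\PP(\OO_T\oplus\OO_T(-N)^{\oplus(r-1)})$, with tautological class $\xi$. Its homogeneous coordinates are a section $w$ of $\xi$ and sections $v_1,\dots,v_{r-1}$ of $\xi+N$. We have $-K_{Q/T}\sim r\xi+(r-1)N$. Hence the divisor $\Theta=-(K_{Q/T}+\Lambda)$ satisfies
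$$\Theta\sim r\xi+W\sim r(\xi+N)+D.$$
This gives a homomorphism
\begin{equation}\label{gen}
(w^r,\delta v_1^r,\dots,\delta v_{r-1}^r):\ \OO_Q(W)\oplus\OO_Q^{\oplus(r-1)}\to\OO_Q(\Theta).
\end{equation}
At each point of $\{w=0\}$ some $v_i$ is nonzero. So the image of \eqref{gen} is $I\cdot\OO_Q(\Theta)$, where $I=(w^r,\delta)$.

\medskip

\textbf{Step 2:} We construct a projective birational morphism $X\to Q$, which is an isomorphism over $T\setminus D$, such that $X$ is smooth and
\begin{equation}\label{crepant}
I\cdot\OO_X=\OO_X(-K_{X/Q}).
\end{equation}

We define smooth varieties $Q_j$ over $Q$ and ideals $I_j\subset\OO_{Q_j}$ for $0\leq j\leq r$, starting from $Q_0=Q$ and $I_0=I$, with the following properties.
\begin{itemize}
\item[(a)] $I\cdot\OO_{Q_j}=I_j\cdot\OO_{Q_j}(-K_{Q_j/Q})$.
\item[(b)] For $j<r$, the ideal $I_j$ is cosupported on a smooth closed subscheme $Z_j$ of pure codimension two. Locally along $Z_j$ there are functions $w,\delta_j$, forming part of a coordinate system, such that $Z_j=\{w=\delta_j=0\}$ and $I_j=(w^{r-j},\delta_j)$.
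\item[(c)] $I_r=\OO_{Q_r}$.
\end{itemize}
Property (b) holds for $j=0$, because $D$ is smooth and $\{w=0\}$ is smooth over $T$.

For $j<r$ let $Q_{j+1}$ be the blow-up of $Q_j$ along $Z_j$. Its exceptional divisor equals $K_{Q_{j+1}/Q_j}$. There are two charts.
\begin{itemize}
\item In the chart $w=\delta_jw'$, the exceptional divisor is $\{\delta_j=0\}$, and $I_j$ becomes $(\delta_j)$.
\item In the chart $\delta_j=w\delta_{j+1}$, the exceptional divisor is $\{w=0\}$, and $I_j$ becomes $w\cdot(w^{r-j-1},\delta_{j+1})$.
\end{itemize}
Thus $I_j\cdot\OO_{Q_{j+1}}=I_{j+1}\cdot\OO_{Q_{j+1}}(-K_{Q_{j+1}/Q_j})$ for an ideal $I_{j+1}$ of the required form. The variety $X=Q_r$ satisfies \eqref{crepant}. The induced morphism $h:X\to T$ is a fibration, and it is a $\PP^{r-1}$-bundle over $T\setminus D$.

\medskip

\textbf{Step 3:} Positivity.

We have $\Theta-K_{X/Q}=-(K_{X/T}+h^*\Lambda)$. So by \eqref{crepant}, the map \eqref{gen} induces a surjection
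$$h^*(\OO_T(W)\oplus\OO_T^{\oplus(r-1)})\to\OO_X(-(K_{X/T}+h^*\Lambda)).$$
It defines a morphism over $T$
$$\psi:X\to Q'=\PP(\OO_T(W)\oplus\OO_T^{\oplus(r-1)})$$
with $\psi^*\xi'\sim-(K_{X/T}+h^*\Lambda)$, where $\xi'$ is the tautological class. Over a point of $T\setminus D$, the map $\psi$ raises the homogeneous coordinates of $\PP^{r-1}$ to the $r$-th power, up to nonzero scalars. Hence $\psi$ is surjective and generically finite.

The class $\xi'$ is semi-ample, because all summands are semi-ample line bundles. Its top self-intersection number is $W^{\dim T}>0$, so it is big. Therefore $\psi^*\xi'$ is semi-ample and big.
\end{proof}

\section{Construction of the fibrations}

\subsection{Proof of Theorem \ref{main}}
(1) Take $C$, $R$ and $\V$ as in Lemma \ref{tango}, with $b=p+1$. Put
$$\E=\V\oplus\OO_C(pR)^{\oplus(p-1)}\quad\text{and}\quad\pi:T=\PP(\E)\to C.$$
Then $\dim T=p+1$. The tautological class $H$ is nef, because $\E$ is nef. Since $\det\E=\OO_C((p^2+1)R)$, we have
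$$K_{T/C}\sim-(p+1)H+(p^2+1)\pi^*R.$$

On $T$ we have the section $x_0$ of $H$, the section $s$ of $pH-p(p+1)\pi^*R$ given by the marking, and the coordinates $y_1,\dots,y_{p-1}$, which are sections of $H-p\pi^*R$. So the equation
$$x_0s+y_1^{p+1}+\dots+y_{p-1}^{p+1}=0$$
defines a divisor
$$D\sim(p+1)H-p(p+1)\pi^*R.$$

The divisor $D$ is smooth. Indeed, the derivative of its equation with respect to $y_i$ is $y_i^p$, so a singular point must lie on $\PP(\V)=\{y=0\}$. There the equation restricts to $x_0s$, whose zero scheme is a smooth curve by Remark \ref{twocurves}. Hence the differential of the equation does not vanish at any point of $D\cap\PP(\V)$.

Note that $K_{T/C}+D\sim-(p-1)\pi^*R$. Put $r=p+5$, let $B$ be a divisor of degree one on $C$, and put $\Lambda=K_{T/C}+\pi^*B$. Then
\begin{align*}
-r\Lambda-(r-1)D&\sim r(p-1)\pi^*R+D-r\pi^*B\\
&\sim(p+1)H+\pi^*\big((3p-5)R-(p+5)B\big).
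\end{align*}
Since $\deg R\geq8$ and $8(3p-5)>p+5$ for all $p\geq2$, this divisor is ample.

Proposition \ref{remove} now gives a smooth projective variety $X$ of dimension $(p+1)+(r-1)=2p+5$ and a fibration $h:X\to T$. With $f=\pi\circ h$, the divisor
$$-(K_{X/T}+h^*\Lambda)=-K_{X/C}-f^*B$$
is semi-ample and big. As $f^*B$ is semi-ample, $-K_{X/C}$ is semi-ample and big as well.

\smallskip

(2) Let $C$ be any curve with $g\geq2$, and take $P$ and $\Gamma$ as in Section \ref{higher}. Put $r=3$ if $p=2$, and $r=2$ if $p=3$. In both cases $\frac1p<1-\frac1r<\frac2p$. By \eqref{window}, Proposition \ref{remove} applies with $T=P$, $D=\Gamma$ and $\Lambda=K_{P/C}$. It gives a smooth $X$ of dimension $r+1$ with $-K_{X/C}$ semi-ample and big. \qed

\subsection{Proof of Theorem \ref{terminal}}
Put $m=2$ if $p$ is odd, and $m=3$ if $p=2$. Put $n=(p-1)m+1$. Then
\begin{equation}\label{numbers}
p\nmid m,\qquad n>m,\qquad (p-1)m-p>0.
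\end{equation}
Take $C$, $R$ and $\V$ as in Lemma \ref{tango}, with $b=(p+1)m$. Let $\E=\V\oplus\OO_C(pR)^{\oplus n}$. We grade $\Sym\E$ by placing $\V$ in degree $m$ and the other summands in degree one. Let
$$\pi:\mathbf{P}=\Proj\Sym\E\to C$$
be the resulting bundle with fiber $\PP(m,m,1,\dots,1)$. Denote by $H$ the Weil divisor class of $\OO_{\mathbf P}(1)$, and by $y_1,\dots,y_n$ the coordinates of degree one.

The divisor $mH$ is Cartier and $\pi$-ample. The line bundle $\OO_{\mathbf P}(mH)$ is a quotient of $\pi^*(\V\oplus\OO_C(mpR)^{\oplus n})$, so $H$ is nef. We define $X\subset\mathbf{P}$ by
$$x_0s+y_1^{b}+\dots+y_n^{b}=0.$$
All terms are sections of $bH-pb\,\pi^*R$. Let $f:X\to C$ be the projection.

We first determine the singularities of $X$. Outside $\{y=0\}$ the variety $\mathbf P$ is smooth, and so is $X$, because $p\nmid b$. The locus $X\cap\{y=0\}$ is the smooth curve $E\sqcup\Gamma$ of Remark \ref{twocurves}.

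Choose a local basis $x_0,x_1$ of $\V$. The chart $\{x_j\neq0\}$ of $X$ is the quotient by $\mu_m$ of the hypersurface obtained by setting $x_j=1$. Here $\mu_m$ acts by scalars on $y_1,\dots,y_n$ and trivially on the other coordinates. This hypersurface is smooth, by the argument used for $D$ in the proof of Theorem \ref{main}. The fixed locus is the curve $\{y=0\}$, and $\mu_m$ acts by scalars on its normal bundle, which has rank $n$.

Since $p\nmid m$, it follows that along $E\sqcup\Gamma$ the variety $X$ is \'etale locally isomorphic to $\mathbb{A}^1\times(\mathbb{A}^n/\mu_m)$. So $X$ is normal, $\QQ$-factorial and strongly $F$-regular. The blow-up of $E\sqcup\Gamma$ is a resolution whose exceptional divisors have discrepancy $\frac nm-1$. This is positive by \eqref{numbers}, so $X$ is terminal.

The equation of $X$ does not vanish identically on any fiber of $\pi$. Thus $f$ is flat, and its fibers are hypersurfaces in a weighted projective space of dimension at least two. Such hypersurfaces have only constant global functions. Hence $f_*\OO_X=\OO_C$, and $X$ is a variety.

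Finally we compute the canonical class. We have
$$K_{\mathbf P/C}\sim-(n+2m)H+(b+np)\pi^*R.$$
The adjunction formula applies outside $E\sqcup\Gamma$, which has codimension $n\geq2$ in $X$. It gives
\begin{align*}
-K_{X/C}&\sim(n+2m-b)H|_X+\big((p-1)b-np\big)f^*R\\
&=H|_X+\big((p-1)m-p\big)f^*R.
\end{align*}
This divisor is ample, by \eqref{numbers} and because $H$ is nef and $\pi$-ample. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $f_0:X_0\to C$ be the fibration of Theorem \ref{main} (1). It is flat. It is also separable, since $X_0$ is birational over $C$ to a tower of projective bundles. The curve $C$ has genus at least two. Let $f:X=X_0^d\to Y=C^d$ be the product of $d$ copies of $f_0$. Then $f$ is a flat separable fibration, and $Y$ contains no rational curve. The divisor $-K_{X/Y}=\sum_i\mathrm{pr}_i^*(-K_{X_0/C})$ is semi-ample and big. \qed

\subsection{Remarks on the proof}\label{remarks}
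The varieties given by Proposition \ref{remove} never have $-K_{X/C}$ ample when $D\neq0$. Transversally to $Z_0$, the morphism $X\to Q$ is a chain of $r\geq2$ blow-ups of a surface. It therefore contracts $(-2)$-curves, on which $K_X$ has degree zero. In Theorem \ref{terminal} we obtain ampleness at the price of quotient singularities. So the existence of a smooth $X$ over a curve with $-K_{X/C}$ ample is left open. By Theorem \ref{genus}, the base of such a fibration would have genus at least two.

The restriction $p\leq3$ in Theorem \ref{main} (2) arises because the interval in \eqref{window} contains no number of the form $1-\frac1r$ when $p\geq5$. For $p\geq5$ we do not know whether every curve of genus at least two carries an example with $X$ smooth and no boundary.

\end{document}
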